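\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\ket}[1]{\left\vert#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right\vert}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{High-dimensional Bell state measurements with laser light: optimal success probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Teleportation and entanglement swapping of photonic qudits require a joint measurement that linear optics alone cannot provide when the dimension $d$ exceeds two. The best known static circuits succeed with probability at most $2/d^2$ and consume an entangled auxiliary state of at least $d-2$ photons. In this work, we show that laser light does better. A three-port beam splitter fed with a laser, followed by an outcome-dependent passive filter at the receiver, teleports a qudit with unit fidelity. For a strong laser, the success probability is $0.258$, $0.228$ and $0.194$ for $d=3,4,5$, exceeds $2/d^2$ for every $d\geq3$, and is asymptotic to $1/d$. We prove that this is asymptotically optimal for classical light: no protocol made of linear optics, coherent states, photon counting, homodyne detection and feed-forward exceeds $(d+1)^{2/d}/d$. Finally, with unentangled single photons in place of the laser, we obtain a success probability of order $1/d^3$, where earlier schemes decay exponentially.
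\end{abstract}

\maketitle

\section{Introduction}
Quantum networks rest on the ability to move entanglement between systems that never meet. Photons are the natural carriers for this task, and a single photon spread over $d$ modes holds a $d$-level system, or qudit, with more capacity and better noise tolerance than a qubit \cite{erhard}. For two qudits, a basis of maximally entangled states is given by the \textit{Bell states}
\begin{equation}
\ket{\Psi_{lm}}=\frac{1}{\sqrt d}\sum_{k=0}^{d-1}\omega^{lk}\ket{k}\ket{k+m \bmod d}~,\qquad \omega=e^{2\pi i/d}~.
\end{equation}
A measurement in this basis, called a Bell state measurement (BSM), is the step that drives \textit{teleportation} \cite{bennett}, \textit{entanglement swapping} \cite{zukowski} and \textit{fusion} \cite{browne}.

Optical BSMs are reviewed by Bianchi, Marconi and Bacco in \cite{review}. With static linear optics and no auxiliary light, the success probability is at most $1/2$ for qubits \cite{cl} and zero for $d\geq3$ \cite{calsamiglia}. In \cite{dusek}, it was shown that the nondeterministic gates of \cite{klm} bring it close to one, at the price of large entangled auxiliary states and feed-forward inside the analyzer. Static circuits fare much worse. The scheme of \cite{luo} uses $d-2$ single photons, and its success probability decays exponentially with $d$ \cite{ustun}. Squeezing before detection gives a few percent for $d=3,4,5$ \cite{squeezing}. With entangled auxiliary states, \cite{bharos} reached $2/d^2$ for even $d$ and \cite{ustun} reached $2/[d(d+1)]$ for odd $d$. Very recently, \cite{gullans} proved an upper bound of $1/d$ for static circuits with exactly $d-2$ auxiliary photons, and listed the two values above as the best known. Hyper-entangled analyzers \cite{zhang,laha1} and fusions onto two-dimensional subspaces \cite{yamazaki,laha2} address different tasks.

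In this work, we show that the value $1/d$ is approached with no nonclassical auxiliary light at all, and that classical light cannot asymptotically do better. As in \cite{ustun,gullans}, the receiver may apply a heralded filter that depends on the outcome, and the failures of this filter count against the success probability. The measurement we use is not new: for a strong laser, it is the continuous-variable BSM of \cite{bk}, which was applied to single photons in \cite{polkinghorne,takeda}. Our observation is that each of its outcomes projects two qudits onto a Bell state plus one product term, whose effect the receiver can undo exactly. Our upper bound extends the no-go theorem of \cite{calsamiglia} to arbitrarily bright classical light with feed-forward. Both results bear on directions raised in \cite{review}, namely hybrid discrete--continuous schemes and more general no-go theorems.

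The paper is organized as follows. Section \ref{sec:qudit} defines the success probability. Section \ref{sec:laser} presents the laser-assisted scheme, and section \ref{sec:limits} proves the upper bounds. Section \ref{sec:single} treats unentangled single photons. Section \ref{sec:app} discusses entanglement swapping and losses, and section \ref{sec:concl} lists open questions.

\section{Qudit systems}
\label{sec:qudit}
We consider two single-photon qudits $A$ and $B$, with basis states $\hat a_k^\dagger\hat b_l^\dagger\ket{\mathrm{vac}}$, where $k,l=0,\dots,d-1$ and $d\geq2$. Each fully resolved outcome $\mu$ of a destructive measurement is described by a $d\times d$ matrix $F_\mu$, whose entry $(k,l)$ is the amplitude of $\mu$ for the input $\hat a_k^\dagger\hat b_l^\dagger\ket{\mathrm{vac}}$. We write $\sigma(F)$ for the smallest singular value of $F$. Components are ideal unless stated otherwise.

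In teleportation, $A$ carries an unknown state $\psi$, while $B$ shares $\ket{\Psi_{00}}$ with a photon $B'$ held by the receiver. The outcome $\mu$ leaves $B'$ in the unnormalized state $F_\mu^\top\psi/\sqrt d$. If $F_\mu$ is invertible, the receiver applies
\begin{equation}
\label{eq:filter}
L_\mu=\sigma(F_\mu)\,(F_\mu^\top)^{-1}~.
\end{equation}
This matrix has norm one, so it is realized by two interferometers with attenuators in between. The absence of a click at the discarded ports heralds success, and leaves $B'$ exactly in the state $\psi$. The total success probability is independent of $\psi$ and equals
\begin{equation}
\label{eq:Ps}
P_s=\frac1d\sum_\mu\sigma(F_\mu)^2~,
\end{equation}
with an integral for continuous outcomes. No other operation of the receiver does better. Indeed, exact recovery of every $\psi$ requires Kraus operators with $L_jF_\mu^\top=c_j I$, and then $\sum_jL_j^\dagger L_j\leq I$ gives $\sum_j|c_j|^2\leq\sigma(F_\mu)^2$.

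The filter (\ref{eq:filter}) is the Procrustean method of \cite{bbps,vidal}, called an extra-dimensional correction in \cite{ustun}. Equation (\ref{eq:Ps}) is also the probability of swapping two Bell pairs into an exact Bell pair, and it is the figure of merit of \cite{gullans}. An outcome that identifies a Bell state has $F_\mu$ proportional to a unitary matrix. It needs no attenuation and, for equally likely Bell states, occurs with probability $\sigma(F_\mu)^2/d$. Hence, any upper bound on $P_s$ also holds for unambiguous Bell state discrimination.

\section{Bell state measurements with laser light}
\label{sec:laser}

\subsection{Detection amplitudes}
By a \textit{classical-light protocol} we mean a sequence of $T$ rounds, with $T$ finite but arbitrary. In each round, one may add modes in coherent states, apply passive linear optics and displacements, and measure one mode by photon counting or homodyne detection. All settings may depend on earlier outcomes. Mixtures of coherent states and discarded modes need no separate treatment, because revealing the label of the mixture or measuring the discarded modes cannot lower $P_s$. We therefore assume that every mode is eventually measured.

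To compute $F_\mu$, we take the generating input $\exp(\bm s\cdot\hat{\bm a}^\dagger+\bm u\cdot\hat{\bm b}^\dagger)\ket{\mathrm{vac}}$ and apply $\partial_{s_k}\partial_{u_l}$ to the final amplitude at $\bm s=\bm u=0$. All the allowed operations keep the unmeasured modes, up to a scalar factor, in a product of single-mode states
\begin{equation}
\hat D(\alpha)\,e^{z\hat c^\dagger}\ket{0}~,\qquad z=\bm x\cdot\bm s+\bm y\cdot\bm u~.
\end{equation}
Here, $\hat D$ is the displacement operator, the dot product is bilinear, and $\bm x,\bm y\in\mathbb C^d$ collect the amplitudes with which the input modes reach the mode $\hat c$. Let $\alpha_t,\bm x_t,\bm y_t$ refer to the mode measured in round $t$. They are fixed by the earlier outcomes and do not depend on $\bm s,\bm u$. Along every record of outcomes, unitarity gives
\begin{equation}
\label{eq:frame}
\sum_{t=1}^T\bm x_t\bm x_t^\dagger=\sum_{t=1}^T\bm y_t\bm y_t^\dagger=I~.
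\end{equation}

Counting $n$ photons in a mode with $\alpha\neq0$ multiplies the amplitude by
\begin{equation}
\label{eq:count}
\langle n|\alpha\rangle\,e^{-\alpha^*z}\Big(1+\frac z\alpha\Big)^{n}=\langle n|\alpha\rangle\,e^{\kappa z-\tau z^2/2+O(z^3)}~,\qquad \kappa=\frac{n-|\alpha|^2}{\alpha}~,\quad\tau=\frac{n}{\alpha^2}~.
\end{equation}
Homodyne detection of $\hat ce^{-i\phi}+\hat c^\dagger e^{i\phi}$ gives the vacuum wave function times $e^{\kappa z-\tau z^2/2}$, up to a phase independent of $z$. In this case $\kappa=e^{-i\phi}X$ and $\tau=e^{-2i\phi}$, where $X$ is the result minus the known shift due to $\alpha$.

Multiplying these factors and differentiating, we find that $F_\mu$ is the amplitude of $\mu$ for a vacuum input times the matrix
\begin{equation}
\label{eq:G}
G=\bm w\bm v^\top-\sum_t\tau_t\,\bm x_t\bm y_t^\top~,\qquad \bm w=\sum_t\kappa_t\bm x_t~,\quad\bm v=\sum_t\kappa_t\bm y_t~.
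\end{equation}
As a consequence,
\begin{equation}
\label{eq:PsE}
P_s=\frac1d\,\E\big[\sigma(G)^2\big]~,
\end{equation}
where $\E$ averages over the outcomes obtained with vacuum in $A$ and $B$. Under this distribution, $n$ is Poissonian with mean $|\alpha|^2$ and $X$ is a standard normal variable. For both kinds of detector, conditioned on the earlier rounds, we thus have
\begin{equation}
\label{eq:moments}
\E[\kappa_t]=0~,\qquad\E\big[|\kappa_t|^2\big]=1~,\qquad\E\big[|\tau_t|\big]=1~.
\end{equation}

\subsection{Boosting the success probability with a tritter}
\label{sec:tritter}
We now describe a static circuit whose success probability tends, for a strong laser, to
\begin{equation}
\label{eq:Phom}
P_s^{\mathrm{(las)}}=\frac1d\left[1-\int_0^2 q(2-q)\,\frac{q^{d-1}e^{-q}}{(d-1)!}\,dq\right]\geq\frac1d\left(1-\frac{2^d}{d!}\right)~.
\end{equation}
This value is larger than $2/d^2$ for every $d\geq3$.

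For each $k$, the modes $\hat a_k$ and $\hat b_k$ meet a laser mode $\hat\ell_k$, prepared in the coherent state $\ket{\sqrt\nu}$, on a balanced three-port beam splitter, or tritter. With $\theta=e^{2\pi i/3}$, its action is
\begin{equation}
\hat a_k^\dagger\to\frac1{\sqrt3}\sum_{j=0}^2\theta^{j}\hat c_{kj}^\dagger~,\qquad
\hat b_k^\dagger\to\frac1{\sqrt3}\sum_{j=0}^2\theta^{-j}\hat c_{kj}^\dagger~,\qquad
\hat\ell_k^\dagger\to\frac1{\sqrt3}\sum_{j=0}^2\hat c_{kj}^\dagger~.
\end{equation}
The photon numbers $n_{kj}$ of all outputs are then counted. For time-bin qudits, one tritter and three detectors suffice. This is the six-port homodyne arrangement of \cite{zucchetti}, and it resembles the qutrit circuit of \cite{luo} with a laser in place of the auxiliary photon.

The detector $(k,j)$ has $\alpha=\sqrt{\nu/3}$, $\bm x=\theta^j\bm e_k/\sqrt3$ and $\bm y=\bm x^*$, where $\bm e_k$ is the $k$-th unit vector. Equation (\ref{eq:G}) becomes
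\begin{equation}
\label{eq:Gtritter}
G=\bm\beta\bm\beta^\dagger-\diag\Big(\frac{N_k}{\nu}\Big)~,\qquad\beta_k=\frac1{\sqrt\nu}\sum_j\theta^jn_{kj}~,\quad N_k=\sum_jn_{kj}~.
\end{equation}
This matrix is known exactly from the counts, so the teleportation has unit fidelity for every $\nu$.

As $\nu\to\infty$, the ratios $N_k/\nu$ tend to one and the $\beta_k$ tend to independent standard complex Gaussian variables. Hence, in distribution,
\begin{equation}
\label{eq:Glimit}
G\to\bm\beta\bm\beta^\dagger-I~.
\end{equation}
The identity is the Bell state $\ket{\Psi_{00}}$, and the first term is a product state. The limit has $d-1$ eigenvalues equal to $-1$ and one equal to $q-1$, where $q=|\bm\beta|^2$ has density $q^{d-1}e^{-q}/(d-1)!$. Therefore, $\sigma(G)^2\to\min\{1,(q-1)^2\}$. For $q\geq2$, the filter is simple: it flips the sign of the single mode $\bm\beta^*$, attenuates its amplitude by $1/(q-1)$, and transmits all other modes.

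The expectation in Eq.~(\ref{eq:PsE}) converges as well. Applying $G$ to a unit vector orthogonal to $\bm\beta$ gives $\sigma(G)\leq\max_kN_k/\nu$, whose fourth moment is bounded for $\nu\geq1$, so that $\sigma(G)^2$ is uniformly integrable. Since $1-(q-1)^2=q(2-q)$, this proves the equality in Eq.~(\ref{eq:Phom}).

Finally, $q(2-q)\leq1$, so the integral is at most
\begin{equation}
\Pr[q<2]=e^{-2}\sum_{j\geq d}\frac{2^j}{j!}\leq\frac{2^d}{d!}~.
\end{equation}
For $d\geq3$, this probability is also at most $1-5e^{-2}<1/3$, and we obtain $P_s^{\mathrm{(las)}}>2/(3d)\geq2/d^2$. For instance, qutrits give $P_s^{\mathrm{(las)}}=(7-46e^{-2})/3\approx0.258$. Further values are compared with earlier schemes in Table~\ref{tab:comp}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline\hline
 & \multicolumn{4}{c|}{Earlier schemes} & \multicolumn{3}{c|}{This work}\\
\hline
$d$ & squeezing & single photons & one Fock state & entangled & single photons & laser & classical bound\\
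 & \cite{squeezing} & \cite{luo,ustun} & \cite{ustun} & \cite{bharos,ustun} & Eq.~(\ref{eq:Psingle}) & Eq.~(\ref{eq:Phom}) & Eq.~(\ref{eq:bound})\\
\hline
3 & 0.037 & 0.111 & 0.140 & 0.167 & -- & \textbf{0.258} & 0.840\\
4 & 0.021 & 0.017 & 0.056 & 0.125 & 0.0156 & \textbf{0.228} & 0.559\\
5 & 0.013 & 0.003 & 0.018 & 0.067 & 0.0069 & \textbf{0.194} & 0.410\\
6 & -- & -- & -- & 0.056 & 0.0037 & \textbf{0.165} & 0.319\\
10 & -- & -- & -- & 0.020 & 0.0007 & \textbf{0.100} & 0.162\\
\hline\hline
\end{tabular}
\caption{Success probability of unit-fidelity qudit teleportation with static measurements, for different auxiliary resources. The schemes based on squeezing and on entangled states need no filter. All the others use one, and its failures are included. The last column applies to classical light, with or without feed-forward.}
\label{tab:comp}
\end{table}

\subsection{Finite laser intensity}
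A moderate intensity already gives the $1/d$ scaling. For $d\geq3$ and $0<\delta<1$, the same circuit satisfies
\begin{equation}
\label{eq:finite}
P_s\geq\frac{(1-\delta)^2}{d}\left[1-2d\,e^{-\delta^2\nu/3}-\frac{d\,(1+1/\nu)}{(d-2)^2}\right]~.
\end{equation}
Choosing $\nu=3\delta^{-2}\ln(2d/\delta)$, the bracket is $1-\delta-O(1/d)$. At fixed $\delta$, the laser thus needs only $O(d\log d)$ photons in total.

To derive Eq.~(\ref{eq:finite}), suppose that $|\bm\beta|^2\geq2$ and that $|N_k/\nu-1|\leq\delta$ for all $k$. The matrix (\ref{eq:Gtritter}) is Hermitian. Its quadratic form is at most $-(1-\delta)$ on unit vectors orthogonal to $\bm\beta$, and at least $2-(1+\delta)$ on $\bm\beta/|\bm\beta|$. By the min--max principle, $d-1$ eigenvalues are at most $-(1-\delta)$ and the last one is at least $1-\delta$. Hence $\sigma(G)\geq1-\delta$.

It remains to bound the probability that these conditions fail. Each $N_k$ is Poissonian with mean $\nu$, and the Chernoff bound gives $\Pr[|N_k-\nu|>\delta\nu]\leq2e^{-\delta^2\nu/3}$. The $\beta_k$ are independent, with $\E\beta_k=\E\beta_k^2=0$, $\E|\beta_k|^2=1$ and $\E|\beta_k|^4=2+1/\nu$. Thus $|\bm\beta|^2$ has mean $d$ and variance $d(1+1/\nu)$, and Chebyshev's inequality gives the last term of Eq.~(\ref{eq:finite}).

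The $d$ laser modes can be obtained by splitting one coherent state. Since all photons are counted, $P_s$ is then a Poisson average of the values obtained with a Fock state in place of that coherent state. Some single-mode Fock state therefore does at least as well as the laser.

\section{Fundamental limitations}
\label{sec:limits}

\subsection{Classical light and feed-forward}
Lasers, photon counting and feed-forward can perfectly distinguish any two orthogonal states in the limit of many rounds \cite{takeoka}. One might then hope that they also yield a complete BSM. For qudits, they do not: every classical-light protocol satisfies
\begin{equation}
\label{eq:bound}
P_s\leq\frac{(d+1)^{2/d}}{d}=\frac1d\left[1+O\Big(\frac{\log d}{d}\Big)\right]~,
\end{equation}
whatever the number of modes, rounds and laser photons. This is below one for every $d\geq3$. Together with Eq.~(\ref{eq:Phom}), it shows that the optimal success probability with classical light is $(1+o(1))/d$, and that the static tritter attains it asymptotically.

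The derivation controls the determinant of $G$. We first assume that $\alpha_t\neq0$ in every counting round, so that Eqs.~(\ref{eq:G})--(\ref{eq:moments}) apply. Let us introduce the $d\times(T+1)$ matrices
\begin{equation}
\Xi=\big(\bm w,\sqrt{|\tau_1|}\,\bm x_1,\dots,\sqrt{|\tau_T|}\,\bm x_T\big)~,\qquad
H=\big(\bm v,\sqrt{|\tau_1|}\,\bm y_1,\dots,\sqrt{|\tau_T|}\,\bm y_T\big)~.
\end{equation}
Then $G=\Xi JH^\top$, where $J$ is diagonal with entries of modulus one. The Cauchy--Binet formula and the Cauchy--Schwarz inequality give
\begin{equation}
\label{eq:CB}
|\det G|\leq\sum_{S}|\det\Xi_S|\,|\det H_S|\leq\sqrt{\det(\Xi\Xi^\dagger)\,\det(HH^\dagger)}~,
\end{equation}
where $S$ runs over the sets of $d$ columns.

Next, we show that
\begin{equation}
\label{eq:Edet}
\E\big[\det(\Xi\Xi^\dagger)\big]=d+1
\end{equation}
for every protocol. We use the fact that a determinant is affine under rank-one updates, an idea familiar from the theory of mixed characteristic polynomials \cite{mss}. After $t$ rounds, we set
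\begin{equation}
R_t=I-\sum_{r\leq t}\bm x_r\bm x_r^\dagger~,\qquad Z_t=R_t+\sum_{r\leq t}|\tau_r|\,\bm x_r\bm x_r^\dagger~,\qquad\bm w_t=\sum_{r\leq t}\kappa_r\bm x_r~,
\end{equation}
and we define, with $\adj$ denoting the adjugate matrix,
\begin{equation}
V_t=\det Z_t+\bm w_t^\dagger\adj(Z_t)\,\bm w_t+\tr\big[\adj(Z_t)R_t\big]~.
\end{equation}
By Eq.~(\ref{eq:frame}), $R_t$ and $Z_t$ are positive semidefinite, so $V_t\geq0$. At the start, $V_0=1+d$. At the end, $R_T=0$, and the matrix determinant lemma gives $V_T=\det(Z_T+\bm w\bm w^\dagger)=\det(\Xi\Xi^\dagger)$.

Consider now a single round, and drop the index $t$. The vector $\bm x$ is fixed by the past, and the updated quantities are
\begin{equation}
Z'=Z+\zeta\,\bm x\bm x^\dagger~,\qquad\bm w'=\bm w+\kappa\bm x~,\qquad R'=R-\bm x\bm x^\dagger~,
\end{equation}
where $\zeta=|\tau|-1$ has zero conditional mean. We have
\begin{equation}
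\label{eq:update}
\det Z'=\det Z+\zeta\,\bm x^\dagger\adj(Z)\,\bm x~,\qquad\adj Z'=\adj Z+\zeta K~,\qquad K\bm x=0~,
\end{equation}
for a Hermitian matrix $K$ that depends only on $Z$ and $\bm x$. Indeed, for invertible $Z$, the Sherman--Morrison formula gives
\begin{equation}
K=\det Z\,\big[(\bm x^\dagger Z^{-1}\bm x)\,Z^{-1}-Z^{-1}\bm x\bm x^\dagger Z^{-1}\big]~,
\end{equation}
and the general case follows because $\adj Z'$ is a polynomial in $\zeta$ and in the entries of $Z$.

Since $K\bm x=0$, we have $\bm w'^\dagger K\bm w'=\bm w^\dagger K\bm w$, so the correlation between $\zeta$ and $\kappa$ plays no role. Using Eq.~(\ref{eq:moments}), the conditional means of the three terms of $V$ are
\begin{align}
\E[\det Z']&=\det Z~,\nonumber\\
\E\big[\bm w'^\dagger\adj(Z')\,\bm w'\big]&=\bm w^\dagger\adj(Z)\,\bm w+\bm x^\dagger\adj(Z)\,\bm x~,\\
\E\big[\tr[\adj(Z')R']\big]&=\tr[\adj(Z)R]-\bm x^\dagger\adj(Z)\,\bm x~.\nonumber
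\end{align}
The two extra terms cancel. Hence $V_t$ is a nonnegative martingale and $\E[V_T]=V_0$, which is Eq.~(\ref{eq:Edet}). The same argument applies to $H$.

Equation (\ref{eq:CB}) and the Cauchy--Schwarz inequality now give $\E|\det G|\leq d+1$. Since $\sigma(G)^d\leq|\det G|$ and $2/d\leq1$, Jensen's inequality yields
\begin{equation}
\E\big[\sigma(G)^2\big]\leq\big(\E|\det G|\big)^{2/d}\leq(d+1)^{2/d}~.
\end{equation}
By Eq.~(\ref{eq:PsE}), this is the claimed bound.

We are left with protocols in which some counted mode has $\alpha_t=0$. We displace each such mode by $\epsilon>0$ just before counting it and keep all other settings, continuing arbitrarily after records that were previously impossible. The modified protocol obeys the bound. For each record, $F_\mu$ is continuous in $\epsilon$, because the left-hand side of Eq.~(\ref{eq:count}) equals $e^{-|\alpha|^2/2-\alpha^*z}(\alpha+z)^n/\sqrt{n!}$. Fatou's lemma applied to Eq.~(\ref{eq:Ps}) then gives $P_s\leq\liminf_{\epsilon\to0}P_s(\epsilon)$. Therefore, Eq.~(\ref{eq:bound}) holds in general.

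\subsection{Gaussian measurements}
If all detectors are homodyne detectors, a sharper bound holds even when squeezing is allowed. Any protocol made of Gaussian auxiliary states, Gaussian unitaries, homodyne detection and feed-forward satisfies
\begin{equation}
\label{eq:gauss}
P_s\leq\frac1d~.
\end{equation}
By Eq.~(\ref{eq:Phom}), the tritter reaches this value up to a relative error of at most $2^d/d!$.

To see this, we purify the auxiliary states and measure all modes. Each record then projects the input modes $\hat{\bm c}=(\hat{\bm a},\hat{\bm b})$ onto a pure Gaussian state, possibly infinitely squeezed \cite{serafini}. The corresponding bra has the form
\begin{equation}
f_\mu\bra{\mathrm{vac}}\exp\big(\bm w\cdot\hat{\bm a}+\bm v\cdot\hat{\bm b}+\tfrac12\hat{\bm c}^\top W\hat{\bm c}\big)~,\qquad\|W\|\leq1~,
\end{equation}
where $\|W\|$ is the operator norm and $|f_\mu|^2$ is the distribution of the outcomes for a vacuum input. Hence $F_\mu=f_\mu(\bm w\bm v^\top+W_{AB})$, with $W_{AB}$ the off-diagonal block of $W$. Applying $F_\mu$ to a unit vector annihilated by $\bm v^\top$ gives $\sigma(F_\mu)\leq|f_\mu|$, and Eq.~(\ref{eq:gauss}) follows from Eq.~(\ref{eq:Ps}).

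\subsection{Qubit systems}
With photon counting, the right-hand side of Eq.~(\ref{eq:bound}) cannot be replaced by $1/d$ in every dimension. For qubits, static linear optics without auxiliary light gives $P_s\leq1/2$ even with a filter \cite{gullans}, but two fixed displacements give $P_s>0.507$.

We start from the usual balanced beam splitter,
\begin{equation}
\label{eq:BS}
\hat a_k^\dagger\hat b_l^\dagger\to\tfrac12\big(\hat g_k^\dagger+\hat h_k^\dagger\big)\big(\hat g_l^\dagger-\hat h_l^\dagger\big)~.
\end{equation}
We displace $\hat g_0$ and $\hat g_1$ by $\alpha=1$ and count all four modes. Let $n_0,n_1$ be the counts in the displaced modes, and let $\bm w=(n_0-1,n_1-1)^\top$. After dividing the amplitudes by those of the two coherent states, Eq.~(\ref{eq:count}) leaves three useful cases.

One click in each of $\hat h_0,\hat h_1$ gives $\sigma^2=1/4$. A single click in $\hat h_j$ gives the antisymmetric matrix $(\bm e_j\bm w^\top-\bm w\bm e_j^\top)/2$, with $\E[\sigma^2]=1/4$ for each $j$. No click in the modes $\hat h$ gives $Q/2$, where $Q=\bm w\bm w^\top-\diag(n_0,n_1)$. Therefore,
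\begin{equation}
P_s=\frac38+\frac18\,\E\big[\sigma(Q)^2\big]~.
\end{equation}
If one count equals $1$ and the other equals $n$, then $Q$ is diagonal with entries $-1$ and $n^2-3n+1$. The latter is an odd integer, so $\sigma(Q)=1$. This event has probability $2e^{-1}-e^{-2}$. The unordered pairs of counts $\{0,2\},\{0,3\},\{2,3\},\{3,3\}$ give $\sigma(Q)^2=2,1,5,9$, with probabilities $e^{-2}$ times $1,\frac13,\frac16,\frac1{36}$. Summing these terms,
\begin{equation}
\E\big[\sigma(Q)^2\big]\geq\frac2e+\frac{29}{12e^2}>1.062~,\qquad P_s>0.507~.
\end{equation}

\section{Auxiliary single photons}
\label{sec:single}
The tritter works because its amplitude matrix is a multiple of a unitary plus a term of low rank. The same structure can be produced without a laser. For $d\geq4$, a static circuit with $2d$ unentangled auxiliary photons achieves
\begin{equation}
\label{eq:Psingle}
P_s^{\mathrm{(ph)}}=\frac{4}{d^3}\Big(1-\frac2d\Big)^{d-2}\geq\frac{4}{e^2d^3}~.
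\end{equation}
This replaces the exponential decay of the single-photon schemes of \cite{luo,ustun} by a polynomial one, and improves on the value reported there at $d=5$. The circuit is built from quantum scissors \cite{pegg}, which were used for qudit teleportation in a different way in \cite{goyal}.

After the beam splitter (\ref{eq:BS}), the arms $\hat g$ and $\hat h$ enter two identical devices, each holding $d$ auxiliary photons. We describe the first. Its $k$-th photon is split as $\sqrt{1-\varepsilon}\,\hat m_k^\dagger+\sqrt\varepsilon\,\hat r_k^\dagger$. The modes $\hat g_k$ and $\hat m_k$ meet on a balanced beam splitter,
\begin{equation}
\hat g_k^\dagger\to\frac{\hat e_{k+}^\dagger+\hat e_{k-}^\dagger}{\sqrt2}~,\qquad\hat m_k^\dagger\to\frac{\hat e_{k+}^\dagger-\hat e_{k-}^\dagger}{\sqrt2}~,
\end{equation}
while the modes $\hat r_k$ undergo the Fourier transform $\hat r_k^\dagger\to d^{-1/2}\sum_p\omega^{pk}\hat f_p^\dagger$. All outputs are counted. We accept when each beam splitter shows exactly one photon, in the port $s_k=\pm1$, and two further photons are found in $\hat f_p$ and $\hat f_{p'}$.

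An accepted outcome has $d+2$ photons in this device, so only the term $\hat g_k^\dagger\hat g_l^\dagger/2$ of Eq.~(\ref{eq:BS}) contributes. The counts in the other device are then independent of the input. For $k=l$, two photons reach the same beam splitter and the amplitude vanishes. For $k\neq l$, the auxiliary photons $k$ and $l$ must go to the modes $\hat r$, and all the others to the modes $\hat m$. Up to an overall sign, we obtain
\begin{equation}
F=\frac{\varepsilon\,(1-\varepsilon)^{(d-2)/2}}{2^{1+d/2}\,d\,\sqrt{1+\delta_{pp'}}}\;\diag(s_k)\,M\,\diag(s_k)~,\qquad M_{kl}=(1-\delta_{kl})\big(\omega^{pk+p'l}+\omega^{p'k+pl}\big)~.
\end{equation}
On the orthogonal vectors $\bm\chi_j=(\omega^{jk})_k$, with indices taken modulo $d$, the matrix $M$ acts as
\begin{equation}
M\bm\chi_{-j}=\big[d\,(\delta_{jp}+\delta_{jp'})-2\big]\,\bm\chi_{p+p'-j}~.
\end{equation}
Its singular values are thus $2$ together with either $d-2$ or $2d-2$, and $\sigma(M)=2$ for $d\geq4$.

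Summing $\sigma(M)^2/(1+\delta_{pp'})$ over $p\leq p'$ gives $4\binom d2+2d=2d^2$. Summing also over the $2^d$ sign patterns and the two arms, Eq.~(\ref{eq:Ps}) yields
\begin{equation}
P_s=\frac{\varepsilon^2(1-\varepsilon)^{d-2}}{d}~.
\end{equation}
The choice $\varepsilon=2/d$ gives Eq.~(\ref{eq:Psingle}), where the inequality follows from $[1+2/(d-2)]^{d-2}\leq e^2$.

\section{Applications}
\label{sec:app}
The laser-assisted scheme applies directly to teleportation and to the swapping of two Bell pairs $A'A$ and $BB'$. The laser must be mode-matched to the photons, but its global phase is irrelevant. In the strong-laser limit, photon counting can be replaced by homodyne detection.

Swapping admits a variant that partly protects against loss. By Eq.~(\ref{eq:Glimit}), the outcome $\bm\beta$ leaves the outer photons in the state
\begin{equation}
\frac1d\Big(\ket{\bm\beta}\ket{\bm\beta^*}-\sum_k\ket k\ket k\Big)~,\qquad\ket{\bm\beta}=\sum_k\beta_k\ket k~,
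\end{equation}
with a Gaussian weight. Suppose that $A'$ blocks the mode $\bm\beta$ and $B'$ blocks the mode $\bm\beta^*$. What remains is a maximally entangled state of dimension $d-1$, obtained with probability $(d-1)/d^2$.

Let each inner photon now be measured with total efficiency $\eta$. If only $A$ is measured, its amplitudes are proportional to $\beta_k$, so $A'$ is left in $\ket{\bm\beta}$ and is blocked. The same holds for $B$. Events with exactly one lost photon are thus removed. If both photons are lost, the outer pair is maximally mixed and passes with probability $(d-1)^2/d^2$. The heralded state has fidelity
\begin{equation}
\mathcal F=\frac{(d-1)\,\eta^2+(1-\eta)^2}{(d-1)\,\eta^2+(d-1)^2(1-\eta)^2}~,
\end{equation}
whose deviation from one is of second order in $1-\eta$. For example, $d=5$ and $\eta=0.9$ give $\mathcal F\approx0.956$.

Two limitations should be stressed. First, the measurement does not by itself herald the arrival of the photons, so it suits links with low loss. Second, its outcomes become Bell projections only after the filter. It therefore does not identify an unknown Bell state, and its use for fusing general graph states would require a filter on a multi-photon system. The schemes of \cite{bharos,ustun} with entangled auxiliary states have neither limitation.

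\section{Conclusions}
\label{sec:concl}
We have shown that a laser and a tritter, followed by a passive filter at the receiver, teleport a photonic qudit with unit fidelity and with probability asymptotic to $1/d$. This exceeds the best known static schemes in every dimension $d\geq3$, by a factor that grows as $d/2$, without any nonclassical auxiliary state. We have also proved that no classical-light protocol, however bright or adaptive, improves on this asymptotic value. With unentangled single photons, the same principle gives a success probability of order $1/d^3$.

Several questions remain open:
\begin{itemize}
\item In small dimensions, Eqs.~(\ref{eq:Phom}) and (\ref{eq:bound}) are far apart, and the upper bound is trivial for $d=2$. The qubit example shows that weak displacements with photon counting can outperform every Gaussian measurement, and the same may be true for qutrits.
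\item Our bounds cover photon counting without squeezing, and squeezing without photon counting. We do not know whether static circuits that combine the two, or that use unentangled single photons, can exceed order $1/d$.
\item Our scheme uses $O(d\log d)$ auxiliary photons. Whether the bound $1/d$ of \cite{gullans} can be approached with only $d-2$ photons is not settled here.
\item It would be useful to know how much of the $1/d$ success probability survives with classical light when the receiver may apply only unitary corrections.
\end{itemize}

\section{Data availability statement}
No data were generated for this work. The numerical values are evaluations of the formulas in the text or are quoted from the cited papers.

\end{document}
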